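\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathsf M}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\supp}{supp}
\setlist[enumerate]{itemsep=2pt,topsep=4pt}

\title{A Short Proof of the Characterization of Immunity\\ to the Strong Braess Paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}

\begin{abstract}
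A strategy system for a nonatomic congestion game is \emph{immune to the strong Braess paradox} if lowering resource costs and demands never raises the equilibrium cost of a population. Chen, Wang, and Yu (2026) characterized the immune systems in terms of series-parallel matroids. They also showed that every other system has a paradox with unit demands and positive affine costs in which one intercept is lowered. We give a short proof of their theorem in full, for any number of populations and all continuous nondecreasing nonnegative costs.

The proof works with the resource weights that are constant on each population's set of cheapest strategies. A sign condition on the minimally supported vectors of this space lets us compare two equilibria directly. When the condition fails, one such vector produces the paradox. The same condition yields the series-parallel structure and the parallelism of the demand elements. No sensitivity formula, determinant identity, piecewise-affine approximation, or count of regions is needed.
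\end{abstract}

\section{Introduction}\label{sec:intro}
In Braess's example \cite{braess}, a faster road makes every driver slower. The same effect can occur when strategies are arbitrary sets of resources, and it can be caused by a drop in demand as well as a drop in cost. A \emph{strong Braess paradox} is a change of either kind, or of both, that raises the equilibrium cost of some population. Fujishige, Goemans, Harks, Peis, and Zenklusen \cite{fujishige} determined the strategy families that avoid it under every way of sharing resources among populations.

Chen, Wang, and Yu \cite{cwy} recently settled the case in which the sharing is fixed. Their criterion examines each tuple of \emph{menus}, one per population, that can occur as the sets of cheapest strategies under a common positive weighting of the resources. The tuple defines a matroid with one element for each resource it uses and one for each population. Immunity requires each block of this matroid to be series-parallel, with all its population elements parallel. Their proof, the only earlier one we know of, combines equilibrium sensitivity, hyperplane arrangements, and matroid reductions. This paper gives a much shorter one.

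\subsection{Main contributions}
We reprove Theorems~2.6 and~2.8 of \cite{cwy}, including their assertions about affine witnesses. They appear below as Theorems~\ref{thm:single} and~\ref{thm:multi}. We keep the outline of \cite{cwy}, which consists of a sign criterion, a bridge to series-parallel matroids, and a ray lemma. Each of the three receives a different proof.

First, we obtain the \emph{sign criterion} without differentiating (Proposition~\ref{prop:criterion}). The original argument computes response coefficients and averages them by the Cauchy--Binet formula. It then shows that equilibria are piecewise rational for piecewise-affine costs, and approximates general costs by these. We use one comparison of two equilibria and the pigeonhole principle.

Second, we prove the \emph{bridge} directly (Lemma~\ref{lem:bridge}). The original argument uses Zaslavsky's count of bounded regions, Brylawski's theorem on the beta invariant, and an elimination with four cases. We use none of these.

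Third, we prove the \emph{ray lemma} by subtracting one linear functional from another (Lemma~\ref{lem:ray}). This replaces a second induction with four cases.

No result of \cite{cwy} is assumed. We use the existence of equilibria, Farkas' lemma, conformal decomposition, and textbook facts on circuits and components. The classical excluded-minor theorem for series-parallel matroids serves only to restate the single-population criterion in terms of minors, as it does in \cite{cwy}.

\subsection{High-level ideas}
Fix a tuple of menus. Let $Y$ be the space of real resource weights that are constant on each menu, and let $\ell_i(y)$ be the weight that $y\in Y$ gives to the strategies in menu $i$. A nonzero vector of $Y$ is \emph{elementary} if its support is minimal. Our sign condition says that an elementary vector with $\ell_i(y)>0$ has no negative entry.

If two equilibria have these menus, then the difference of their resource-cost vectors lies in $Y$. Suppose that population $i$ pays more after an improvement. Decomposing the difference gives a nonnegative $y\in Y$ supported on resources whose cost has risen. The loads on these resources must have risen too. But the $y$-weighted total load depends only on the demands, and no demand has risen. A pigeonhole argument along the segment between two instances reduces the general case to that of equal menus.

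The matroid arguments rest on one observation. In a connected matroid, the sign condition forces the demand functional to be strictly positive on all nonzero nonnegative weights (Lemma~\ref{lem:positive}). Applied to the deletion and the contraction of a resource, this shows that they cannot both be connected, which leads to a series or parallel pair. Applied to a difference of two demand functionals, it shows that they are proportional.

\subsection{Related work}
\paragraph{Characterizations of immunity.}
Milchtaich \cite{milchtaich} showed that, among undirected two-terminal networks, the series-parallel ones are exactly those free of the paradox. General set systems were first treated in \cite{fujishige}. The statements proved here and the notions of menu, trade closure, and marked block are due to \cite{cwy}. From that paper we also take the linear interpolation between two instances, the continuity lemma, and the idea of perturbing an equilibrium that uses every menu strategy. Our sign condition is a dual form of its condition that all basic solutions be nonnegative.

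\paragraph{Signs of circuits and monotonicity.}
Elementary vectors and conformal decomposition are treated by Rockafellar \cite{rockafellar}. Granot and Veinott \cite{granot} use the relative orientation of two arcs in the cycles of a network to compare optimal flows under parameter changes. Our comparison of equilibria is in that tradition.

\paragraph{Series-parallel structure.}
Duffin \cite{duffin} characterized series-parallel graphs by \emph{confluence}: all cycles through two given edges orient them in the same way relative to each other. Lemma~\ref{lem:confluence} is the easy half of his theorem for real subspaces, and Lemma~\ref{lem:bridge} is an analogue of the whole theorem with a distinguished element. Brylawski \cite{brylawski} characterized series-parallel matroids by the disconnectedness of single-element deletions or contractions in their connected minors. Lemma~\ref{lem:pair} is a variant of that idea, for which we give a direct proof. The subspaces that we call bipolar correspond to the dual-bounded oriented matroids of Gioan and Las Vergnas \cite{gioan}.

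\subsection{Paper organization}
Section~\ref{sec:model} gives the model and the two theorems. Section~\ref{sec:menus} identifies trade closure with positive exposure. Section~\ref{sec:criterion} proves the sign criterion and is the only part of the proof that deals with equilibria. Sections~\ref{sec:single} and~\ref{sec:multi} translate the criterion into matroid terms for one and for several populations.

\section{Model and main results}\label{sec:model}
Vectors are real, and vector inequalities hold in every coordinate. In particular, $q>0$ means that all entries of $q$ are positive. We write $\chi^S$ for the incidence vector of a set $S$, put $q(S)=\sum_{e\in S}q_e$, and abbreviate $X\setminus\{e\}$ to $X-e$.

\subsection{Fixed sharing and the strong Braess paradox}
A \emph{strategy system} consists of a finite resource set $E$ and, for each population $i\in I=\{1,\dots,k\}$, a nonempty family $\F_i$ of nonempty subsets of $E$. An \emph{instance} $(c,d)$ adds demands $d_i>0$ and continuous nondecreasing costs $c_e:[0,\infty)\to[0,\infty)$.

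A \emph{flow} assigns a number $\xi_{i,S}\ge0$ to each $S\in\F_i$, with $\sum_S\xi_{i,S}=d_i$ for all $i$. Its \emph{load} is $x=\sum_{i,S}\xi_{i,S}\chi^S$, and its \emph{price vector} is $p=c(x)=(c_e(x_e))_{e\in E}$. The flow is an \emph{equilibrium} if
\begin{equation}\label{eq:wardrop}
 \xi_{i,S}\bigl(p(S)-p(T)\bigr)\le0\qquad\text{for all }i\in I\text{ and }S,T\in\F_i.
\end{equation}
Every instance has an equilibrium \cite{beckmann}. If $x$ and $x'$ are equilibrium loads, then \eqref{eq:wardrop} gives $\sum_e(c_e(x_e)-c_e(x'_e))(x_e-x'_e)\le0$. No term is negative, so $c(x)=c(x')$. Hence the \emph{equilibrium cost} $\lambda_i(c,d)=\min_{S\in\F_i}p(S)$ is well defined.

\begin{definition}[Immunity]
An instance $(\bar c,\bar d)$ \emph{improves} $(c,d)$ if $\bar d\le d$ and $\bar c_e(s)\le c_e(s)$ for all $e\in E$ and $s\ge0$. The two instances form a \emph{strong Braess paradox} if, in addition, $\lambda_i(\bar c,\bar d)>\lambda_i(c,d)$ for some $i$. A system with no such paradox is \emph{immune}.
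\end{definition}

An \emph{affine witness} is a strong Braess paradox of the following special form. In both instances all demands are one, and all costs are affine with strictly positive slopes and intercepts. The two instances differ only in the intercept of one resource.

\subsection{Relevant menus}
A \emph{menu} of population $i$ is a nonempty set $\HH_i\subseteq\F_i$. A vector $q\in\R^E$ \emph{exposes} the tuple $\HH=(\HH_i)_{i\in I}$ if $q>0$ and each $\HH_i$ is the set of all minimizers of $q(S)$ over $S\in\F_i$. A tuple that has such a vector is \emph{positively exposed}.

\begin{definition}[Trade closure]
A \emph{trade} for $\HH$ is a finite list of triples $(i,S,T)$, repetitions allowed, with $S\in\HH_i$ and $T\in\F_i$, such that $\sum(\chi^T-\chi^S)\le0$, the sum being taken over the list. The tuple is \emph{(jointly) trade-closed} if in every trade this sum is zero and every triple has $T\in\HH_i$.
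\end{definition}

\subsection{Matroid preliminaries}
We follow Oxley \cite{oxley} and write $M(B)$ for the column matroid of a matrix $B$. A \emph{parallel pair} is a two-element circuit, and a \emph{series pair} is a two-element cocircuit. A matroid $M$ is a parallel extension of $M\setminus e$ if $e$ lies in a parallel pair, and a series extension of $M/e$ if $e$ lies in a series pair. A matroid is \emph{series-parallel} if it arises from $U_{1,2}$ by such extensions. These matroids are connected, and the class is closed under duality.

Let $F$ be a finite set and $V\subseteq\R^F$ a subspace. An \emph{elementary vector} of $V$ is a nonzero vector whose support is inclusion-minimal among nonzero vectors of $V$. Any vector of $V$ supported within that support is a multiple of it. The supports of the elementary vectors are the circuits of a matroid $\MM(V)$, and
\[
 M(B)=\MM(\ker B),\qquad \MM(V)^*=\MM(V^\perp).
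\]
For $X\subseteq F$, let $V/X$ consist of the restrictions to $F\setminus X$ of all vectors of $V$. Let $V\setminus X$ consist of the restrictions of those that vanish on $X$. Their matroids are $\MM(V)/X$ and $\MM(V)\setminus X$. We use the following basic facts about a matroid $M$ on $F$ with rank function $r$; see \cite[Chapters 2--4]{oxley}.

\begin{enumerate}[label=(M\arabic*)]
\item\label{m:minor} Every circuit of $M\setminus e$ or $M/e$ equals $Z-e$ for a circuit $Z$ of $M$. Thus every elementary vector of $V\setminus e$ or $V/e$ is the restriction of an elementary vector of $V$.
\item\label{m:comp} Two distinct elements lie in one component exactly when some circuit contains both. Elements in one component of a minor lie in one component of $M$. The components of $M$ and $M^*$ agree. A set $A$ is a union of components exactly when $r(A)+r(F\setminus A)=r(F)$. A component spans no nonloop outside it, and it remains a component when an outside element is deleted or contracted.
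\item\label{m:orth} For distinct elements $e,f$ of a circuit $Z$, some cocircuit meets $Z$ in exactly $\{e,f\}$. (Take the fundamental cocircuit of $f$ for a basis containing $Z-e$.) By orthogonality, if $z$ is elementary in $V$ and $z_ez_f\ne0$, then some elementary $w\in V^\perp$ has $w_ew_f$ of the opposite sign. The same holds with $V$ and $V^\perp$ exchanged.
\item\label{m:pair} Let $M$ be connected. If $e$ lies in a parallel pair, then $M\setminus e$ is connected. If $e$ lies in a series pair, then $M/e$ is connected.
\end{enumerate}

A vector $z$ \emph{conforms} to $v$ if $z_ev_e>0$ whenever $z_e\ne0$.

\begin{theorem}[Conformal decomposition \cite{rockafellar}]\label{thm:conformal}
Every nonzero $v\in V$ is a sum of elementary vectors of $V$ that conform to $v$.
\end{theorem}

\begin{theorem}[Excluded minors \cite{brylawski,oxley}]\label{thm:excluded}
A connected matroid with at least two elements is series-parallel if and only if it has no minor isomorphic to $U_{2,4}$ or $M(K_4)$.
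\end{theorem}

\subsection{Characterization for a single population}
Given a tuple $\HH$, let $E_\HH$ be the set of resources that occur in its strategies, and let $G=\{g_1,\dots,g_k\}$ be a set of new \emph{demand elements}. The matrix $B_\HH$ has columns indexed by $G\cup E_\HH$. For each $i\in I$ and $S\in\HH_i$, it has one row, the incidence vector of $\{g_i\}\cup S$. Put $N_\HH=M(B_\HH)$. When $k=1$, the matrix $B_\HH$ is the incidence matrix of the menu with an all-ones column added.

\begin{theorem}[Chen--Wang--Yu, one population]\label{thm:single}
For $k=1$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The system is immune.
\item $N_\HH$ is series-parallel for every trade-closed menu $\HH$.
\item For every trade-closed menu $\HH$, the matroid $N_\HH$ has no $U_{2,4}$ or $M(K_4)$ minor.
\end{enumerate}
A system that is not immune has an affine witness.
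\end{theorem}

\subsection{Characterization for multiple populations}
The \emph{resource blocks} of $\HH$ are the components of $N_\HH^*\setminus G$. For a resource block $C$, start from $N_\HH^*/(E_\HH\setminus C)$ and delete the demand elements that are loops. The resulting matroid is the \emph{marked block} $M_C$.

\begin{theorem}[Chen--Wang--Yu, multiple populations]\label{thm:multi}
A strategy system is immune if and only if the following hold for every jointly trade-closed tuple and each of its resource blocks $C$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The demand elements of $M_C$ lie in one parallel class.
\item $M_C$ is series-parallel.
\end{enumerate}
A system that is not immune has an affine witness.
\end{theorem}

\section{Positive exposure and trade closure}\label{sec:menus}
We use Farkas' lemma in the following form \cite{schrijver}. If $A$ and $b$ are integral and $Aq\ge b$ has no real solution, then some integral $\eta\ge0$ satisfies $\eta\T A=0$ and $\eta\T b>0$.

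\begin{lemma}[Trade closure]\label{lem:trade}
A tuple is jointly trade-closed if and only if it is positively exposed.
\end{lemma}
\begin{proof}
Let $q$ expose $\HH$. In a trade, each difference $q(T)-q(S)$ is nonnegative, while their sum $q\T\sum(\chi^T-\chi^S)$ is nonpositive. So all the differences vanish, which gives $T\in\HH_i$. Since $q>0$, we also get $\sum(\chi^T-\chi^S)=0$.

Conversely, let $b_{i,T}=0$ for $T\in\HH_i$ and $b_{i,T}=1$ otherwise. Any solution of
\[
 q_e\ge1\quad(e\in E),\qquad q(T)-q(S)\ge b_{i,T}\quad(i\in I,\ S\in\HH_i,\ T\in\F_i)
\]
exposes $\HH$. If there is none, Farkas' lemma gives integers $\alpha_e,\beta_{i,S,T}\ge0$ with
\[
 \sum_{i,S,T}\beta_{i,S,T}(\chi^T-\chi^S)=-\alpha,\qquad
 \sum_e\alpha_e+\sum_{i,S,T}\beta_{i,S,T}\,b_{i,T}>0.
\]
Listing each $(i,S,T)$ exactly $\beta_{i,S,T}$ times gives a trade. Either $\alpha\ne0$ or some listed $T$ lies outside $\HH_i$, so $\HH$ is not trade-closed.
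\end{proof}

\section{A sign criterion for immunity}\label{sec:criterion}
\subsection{Weights that are constant on menus}
For a tuple $\HH$, define
\[
 Y=\{y\in\R^{E_\HH}: y(S)=y(T)\text{ for all }i\in I\text{ and }S,T\in\HH_i\},
\]
and let $\ell_i(y)$ be the common value of $y(S)$ over $S\in\HH_i$. The space $Y^\perp$ is spanned by the differences $\chi^S-\chi^T$ of strategies from the same menu. A flow with demands $d$ that uses only menu strategies has a load $x$ satisfying
\begin{equation}\label{eq:conservation}
 y\T x=\sum_{j\in I}d_j\,\ell_j(y)\qquad\text{for all }y\in Y.
\end{equation}
Every resource of $E_\HH$ lies in a menu strategy, so
\begin{equation}\label{eq:positive}
 y\in Y,\ y\ge0,\ y\ne0\quad\Longrightarrow\quad \ell_j(y)\ge0\text{ for all }j\ \text{ and }\ \sum_{j\in I}\ell_j(y)>0.
\end{equation}
If $q$ exposes $\HH$, then its restriction to $E_\HH$ is a strictly positive vector of $Y$.

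\begin{definition}[Coherence]
A linear functional $\ell$ on a subspace $Y\subseteq\R^X$ is \emph{coherent} if $\ell(y)\,y_e\ge0$ for every elementary vector $y$ of $Y$ and every $e\in X$. A tuple is \emph{coherent} if each of its functionals $\ell_i$ is.
\end{definition}

Equivalently, $\ell$ is nonnegative on the nonnegative elementary vectors and vanishes on those that have entries of both signs.

\subsection{The criterion and the affine witness}
The only regularity property we need is the following standard one.

\begin{lemma}[Continuity]\label{lem:continuity}
Let $(c^t,d^t)$, $t\in[0,1]$, be instances with $d^t$ continuous in $t$ and each $c_e^t(s)$ jointly continuous in $(t,s)$. Then $\lambda_i(c^t,d^t)$ is continuous in $t$.
\end{lemma}
\begin{proof}
Let $t_n\to t$ and choose an equilibrium for each $t_n$. These flows are bounded, so every subsequence has a convergent subsequence. Its limit has demands $d^t$ and satisfies \eqref{eq:wardrop} for $c^t$. Along it, $\lambda_i(c^{t_n},d^{t_n})$ therefore tends to $\lambda_i(c^t,d^t)$.
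\end{proof}

\begin{proposition}[Sign criterion]\label{prop:criterion}
If every positively exposed tuple is coherent, then the system is immune. Otherwise it has an affine witness.
\end{proposition}
\begin{proof}
\emph{Immunity.} Assume that all positively exposed tuples are coherent, but that an improvement gives $\lambda_i(\bar c,\bar d)>\lambda_i(c,d)$. By Lemma~\ref{lem:continuity}, the inequality survives when a small constant is added to every cost in both instances. So we may assume that all costs are strictly positive. For $t\in[0,1]$, put
\[
 c^t=(1-t)c+t\bar c,\qquad d^t=(1-t)d+t\bar d,\qquad \varphi(t)=\lambda_i(c^t,d^t).
\]
Choose an equilibrium for each $t$, with load $x^t$ and price vector $p^t>0$.

For each value strictly between $\varphi(0)$ and $\varphi(1)$, take the first time at which the continuous function $\varphi$ attains it. Larger values are attained strictly later. There are infinitely many values and only finitely many tuples. Hence there are $t<t'$ with $\varphi(t)<\varphi(t')$ such that $p^t$ and $p^{t'}$ expose the same tuple $\HH$. Both equilibria use only strategies of $\HH$.

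Restrict all vectors to $E_\HH$. Then $p^{t'}-p^t\in Y$ and $\ell_i(p^{t'}-p^t)=\varphi(t')-\varphi(t)>0$. By Theorem~\ref{thm:conformal}, some elementary $y$ conforming to $p^{t'}-p^t$ has $\ell_i(y)>0$. Coherence gives $y\ge0$. Whenever $y_e>0$, we have
\[
 c_e^t(x_e^{t'})\ge c_e^{t'}(x_e^{t'})=p_e^{t'}>p_e^t=c_e^t(x_e^t),
\]
and so $x_e^{t'}>x_e^t$. With \eqref{eq:conservation} and \eqref{eq:positive}, this gives the contradiction
\[
 0<y\T(x^{t'}-x^t)=\sum_{j\in I}(d_j^{t'}-d_j^t)\,\ell_j(y)\le0.
\]

\emph{The witness.} Let $q$ expose a tuple $\HH$ that is not coherent. Then $\ell_i(y)>0>y_e$ for some $i$, some $e$, and some elementary $y\in Y$. Put $K=\supp y$. No nonzero vector of $Y$ is supported in $K-e$, so restriction to $K-e$ maps $Y^\perp$ onto $\R^{K-e}$. Choose $v\in Y^\perp$ with $v_f=y_f$ for all $f\in K-e$. From
\[
 0=y\T v=y_ev_e+\sum_{f\in K-e}y_f^2
\]
we get $v_e\ge0>y_e$. Extend $y$ and $v$ by zeros to $E$.

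Let each population spread one unit of demand evenly over its menu, and let $x$ be the resulting load. Scale $q$ so that $q>x$. For small $\delta>0$, the vector $x+\delta v$ is also the load of a unit-demand flow on the menus, because $v$ is a linear combination of differences within menus. Moreover, $q+\delta y$ still exposes $\HH$, because $y$ is constant on each menu. Define
\[
 c_f(s)=\begin{cases}s+q_f-x_f,&f\in K,\\ q_f,&f\notin K.\end{cases}
\]
Obtain $\bar c$ by lowering the intercept of $c_e$ by $\delta(v_e-y_e)>0$. All intercepts remain positive for small $\delta$, and
\[
 c(x)=q,\qquad \bar c(x+\delta v)=q+\delta y.
\]
So the two flows are equilibria for $c$ and $\bar c$, and the cost of population $i$ rises by $\delta\ell_i(y)>0$. Finally, add $\varepsilon s$ to every cost function in both instances. All slopes become positive, and by Lemma~\ref{lem:continuity} the rise persists for small $\varepsilon>0$.
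\end{proof}

\begin{example}[The Wheatstone menu]
The paths $\{1,2\}$, $\{3,4\}$, $\{1,4,5\}$ of Braess's network all have weight one under the elementary vector $y=(1,0,0,1,-1)$. The menu is therefore not coherent. We may take $q=(1,2,2,1,1)$ and $v=(1,-1,-1,1,2)$. The construction gives constant costs to resources $2$ and $3$ and slope one to the others. Lowering the intercept of resource $5$ by $3\delta$ raises the equilibrium cost from $3$ to $3+\delta$.
\end{example}

\section{Immunity for a single population}\label{sec:single}
\subsection{Directed and bipolar subspaces}
In this subsection and the next, $V$ is a subspace of $\R^F$, where $|F|\ge2$, and $g\in F$ is a distinguished element.

\begin{definition}
The subspace $V$ is \emph{directed} if $z_gz_e\ge0$ for every elementary vector $z$ of $V$ and every $e\in F$. It is \emph{bipolar} if it contains a strictly positive vector and each of its nonzero nonnegative vectors is positive at $g$.
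\end{definition}

\begin{lemma}[Positivity]\label{lem:positive}
If $V$ is directed and $\MM(V)$ is connected, then $V$ is bipolar.
\end{lemma}
\begin{proof}
Let $e\ne g$. A circuit through $g$ and $e$ supports an elementary vector that is nonnegative and positive at both elements. Summing these vectors over $e$ gives a strictly positive vector of $V$.

A cocircuit through $g$ and $e$ supports an elementary $w\in V^\perp$ with $w_g=-1$. Since $V$ is directed, \ref{m:orth} shows that all other nonzero entries of $w$ are positive. Every nonnegative $u\in V$ thus satisfies
\[
 u_g=\sum_{f\ne g}w_fu_f\ge w_eu_e,\qquad\text{where }w_e>0.
\]
As $e$ was arbitrary, $u_g=0$ forces $u=0$.
\end{proof}

Call $V$ \emph{confluent} if, for all $e,f\in F$, the product $z_ez_f$ does not take both signs as $z$ ranges over the elementary vectors of $V$.

\begin{lemma}[Confluence]\label{lem:confluence}
If $\MM(V)$ is series-parallel, then $V$ is confluent.
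\end{lemma}
\begin{proof}
We use induction on $|F|$. If $\MM(V)=U_{1,2}$, then $V$ is a line and the claim is clear. By \ref{m:orth}, $V$ is confluent exactly when $V^\perp$ is. So we may assume that the last extension was a series extension, say with series pair $\{a,a'\}$ and $\MM(V)/a'$ series-parallel. Then $z_{a'}=\kappa z_a$ on $V$ for a constant $\kappa\ne0$. Dropping the coordinate $a'$ therefore maps elementary vectors of $V$ to elementary vectors of $V/a'$. Each product $z_ez_f$ is a fixed multiple of a product of two coordinates of the image, and $V/a'$ is confluent by induction.
\end{proof}

\subsection{A bridge between signs and matroid structure}
The next lemma finds the pair that drives our induction.

\begin{lemma}[Finding a pair]\label{lem:pair}
Let $M$ be a connected matroid on $F$, with $|F|\ge3$ and $g\in F$. Suppose that, for every $e\ne g$, at least one of $M\setminus e$ and $M/e$ is disconnected. Then $M$ has a series or parallel pair that avoids $g$.
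\end{lemma}
\begin{proof}
Among the disconnected matroids $M\setminus e$ and $M/e$ with $e\ne g$, choose one in which the component $A$ containing $g$ is largest. By duality, assume that it is $M/e$. Since $A$ is a component of $M/e$ and $M$ is connected,
\[
 r(A\cup\{e\})+r(F\setminus A)=r(F)+1\le r(A)+r(F\setminus A).
\]
Thus $A$ spans $e$ in $M$.

Pick $f\notin A\cup\{e\}$. By \ref{m:comp}, $A$ is a component of both $M/e\setminus f$ and $M/e/f$. It therefore lies within one component of $M\setminus f$ and within one component of $M/f$. In $M\setminus f$, that component also contains the nonloop $e$, which $A$ spans. The choice of $A$ then forces $M\setminus f$ to be connected.

Consequently $M/f$ is disconnected, and the choice of $A$ makes $A$ one of its components. The rank computation above, with $f$ in place of $e$, shows that $A$ spans $f$ in $M$, and hence in $M/e$. Since $f$ lies outside the component $A$ of $M/e$, it is a loop of $M/e$. So $\{e,f\}$ is a parallel pair of $M$.
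\end{proof}

\begin{lemma}[Bridge]\label{lem:bridge}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $V$ is directed and $\MM(V)$ is connected.
\item $V$ is bipolar and $\MM(V)$ is series-parallel.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (ii). Decompose a strictly positive vector of $V$ conformally. For each $e$, some summand $z\ge0$ has $z_e>0$, and bipolarity gives $z_gz_e>0$. By Lemma~\ref{lem:confluence}, no elementary vector has $z_gz_e<0$. Series-parallel matroids are connected, so (i) holds.

Assume (i). Then $V$ is bipolar by Lemma~\ref{lem:positive}. We show by induction on $|F|$ that $\MM(V)$ is series-parallel. The only connected matroid on two elements is $U_{1,2}$, so let $|F|\ge3$. For each $e\ne g$, both $V\setminus e$ and $V/e$ are directed by \ref{m:minor}.

Suppose that both have connected matroids. Then both are bipolar by Lemma~\ref{lem:positive}. In particular, $V$ contains a vector that is zero at $e$ and positive elsewhere. Since $e$ lies in a circuit, a small perturbation within $V$ makes this vector negative at $e$ and keeps it positive elsewhere. Conformal decomposition gives an elementary $z\in V$ that is negative at $e$ and nonnegative elsewhere. Since $V$ is directed, $z_g=0$. Since $e$ is not a loop, the restriction of $z$ to $F-e$ is nonzero. It is a nonnegative vector of $V/e$ that vanishes at $g$, contrary to bipolarity.

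Lemma~\ref{lem:pair} therefore applies and gives a series or parallel pair $\{e,f\}$ avoiding $g$. Take $V/e$ in the first case and $V\setminus e$ in the second. This subspace is directed, and its matroid is connected by \ref{m:pair}. That matroid is series-parallel by induction, and so is its extension $\MM(V)$.
\end{proof}

\subsection{The matroid characterization}
For a linear functional $\ell$ on a subspace $Y\subseteq\R^X$, define the \emph{lift}
\[
 Y^\ell=\{(\ell(y),y):y\in Y\}\subseteq\R^{\{g\}\cup X}.
\]
Elementary vectors of $Y$ lift to elementary vectors, since a vector of $Y$ supported within an elementary one is a multiple of it. This remains true if several functionals are appended at once. Conversely, if $(\ell(y),y)$ is elementary and $\ell(y)\ne0$, then $y$ is elementary, since a nonzero vector of smaller support would have a lift of smaller support. Hence
\begin{equation}\label{eq:lift}
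 \ell\text{ is coherent}\quad\Longleftrightarrow\quad Y^\ell\text{ is directed}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $\HH$ be a positively exposed menu, and put $V=Y^{\ell_1}$. We have $\ker B_\HH=\{(-\ell_1(y),y):y\in Y\}$. Negating a coordinate changes no support, so $N_\HH=\MM(V)$.

The exposing vector and \eqref{eq:positive} show that $V$ is bipolar. Decomposing a strictly positive vector of $V$ conformally places every element in a circuit with $g$, so $N_\HH$ is connected. By \eqref{eq:lift} and Lemma~\ref{lem:bridge}, the menu is coherent exactly when $N_\HH$ is series-parallel. Lemma~\ref{lem:trade} and Proposition~\ref{prop:criterion} now give the equivalence of (i) and (ii), together with the witness. Theorem~\ref{thm:excluded} gives the equivalence of (ii) and (iii).
\end{proof}

\section{Immunity for multiple populations}\label{sec:multi}
\subsection{Marked blocks and their dual representation}\label{sec:blocks}
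Fix a tuple $\HH$ exposed by $q$. Up to the signs of the demand coordinates, $\ker B_\HH$ is
\[
 W=\{(\ell_1(y),\dots,\ell_k(y),y):y\in Y\}.
\]
Thus $N_\HH=\MM(W)$. The dual of $N_\HH^*\setminus G$ is $N_\HH/G=\MM(Y)$, so the resource blocks are the components of $\MM(Y)$.

For a block $C$, let $Y_C$ consist of the vectors of $Y$ supported in $C$, viewed in $\R^C$. Its matroid $\MM(Y_C)=\MM(Y)|C$ is connected. The elementary vectors of $Y$ are exactly those of the spaces $Y_C$, and $Y=\bigoplus_CY_C$. In particular, the restriction $q_C$ of $q$ to $C$ lies in $Y_C$. Let $I_C$ be the set of populations $i$ for which $\ell_i$ is not identically zero on $Y_C$. Applying \eqref{eq:positive} to $q_C$ shows that $I_C\ne\varnothing$.

The dual of $N_\HH^*/(E_\HH\setminus C)$ is the matroid of $W\setminus(E_\HH\setminus C)$. An element is a coloop of this matroid exactly when its coordinate vanishes on the whole subspace. Hence $M_C$ retains the elements $g_i$ with $i\in I_C$, and
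\begin{equation}\label{eq:block}
 M_C^*=\MM(W_C),\qquad\text{where }W_C=\bigl\{\bigl((\ell_i(y))_{i\in I_C},y\bigr):y\in Y_C\bigr\}.
\end{equation}
Two retained elements $g_i,g_j$ are parallel in $M_C$ exactly when $W_C^\perp$ has a vector with support $\{g_i,g_j\}$. This happens exactly when $\ell_i$ and $\ell_j$ are proportional on $Y_C$.

\subsection{The ray lemma}
\begin{lemma}[One ray]\label{lem:ray}
Let $Y\subseteq\R^X$ be a subspace with $\MM(Y)$ connected.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every nonzero linear functional $\ell$ on $Y$, the matroid $\MM(Y^\ell)$ is connected.
\item Any two nonzero coherent functionals on $Y$ are proportional.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\MM(Y^\ell)/g=\MM(Y)$, the set $X$ lies in one component of $\MM(Y^\ell)$. Some elementary $y$ has $\ell(y)\ne0$, and the support of its lift is a circuit that contains $g$ and meets $X$. This proves (i). By (i), \eqref{eq:lift}, and Lemma~\ref{lem:positive}, the lift by a nonzero coherent functional is bipolar. Such a functional is nonnegative on nonnegative vectors, by conformal decomposition, so bipolarity gives:
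\begin{equation}\label{eq:strict}
 \text{a nonzero coherent functional is positive on every nonzero }y\in Y\text{ with }y\ge0.
\end{equation}

Now let $\ell$ and $\ell'$ be nonzero and coherent. Nonnegative elementary vectors exist because $\ell\ne0$, and there are finitely many up to scaling. Let $y^*$ minimize $\ell'(y)/\ell(y)$ among them, and let $\alpha$ be the minimum. The functional $\ell'-\alpha\ell$ is nonnegative on these vectors. It vanishes on elementary vectors with entries of both signs, because $\ell$ and $\ell'$ do. So it is coherent. It also vanishes at $y^*$, and is therefore zero by \eqref{eq:strict}.
\end{proof}

\subsection{The matroid characterization}
\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Fix a positively exposed tuple and a block $C$. By Lemma~\ref{lem:trade}, Proposition~\ref{prop:criterion}, and Section~\ref{sec:blocks}, it suffices to show that conditions (i) and (ii) hold for $C$ exactly when every $\ell_i$ with $i\in I_C$ is coherent on $Y_C$.

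Suppose that these functionals are coherent. They are proportional by Lemma~\ref{lem:ray}(ii), which gives condition (i). Choose $j\in I_C$. The lift of $Y_C$ by $\ell_j$ is directed by \eqref{eq:lift}, and its matroid is connected by Lemma~\ref{lem:ray}(i). That matroid is series-parallel by Lemma~\ref{lem:bridge}. We obtain $W_C$ from this lift by appending nonzero multiples of the coordinate $g_j$, and each such step is a series extension. By \eqref{eq:block}, $M_C^*$ is series-parallel, and hence so is $M_C$.

Conversely, suppose that (i) and (ii) hold, and let $i\in I_C$ and $e\in C$. A conformal decomposition of $q_C$ contains an elementary vector $y\ge0$ with $y_e>0$. By \eqref{eq:positive}, the sum $\sum_j\ell_j$ is positive at $y$. By (i), $\ell_i$ is a nonzero multiple of this sum on $Y_C$. Thus $\ell_i(y)\ne0$, and \eqref{eq:positive} gives $\ell_i(y)\,y_e>0$. By (ii), \eqref{eq:block}, and Lemma~\ref{lem:confluence}, the space $W_C$ is confluent. Elementary vectors of $Y_C$ lift to elementary vectors of $W_C$, so every elementary $y'\in Y_C$ satisfies $\ell_i(y')\,y'_e\ge0$. Hence $\ell_i$ is coherent on $Y_C$.
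\end{proof}

\section{Conclusion}
The characterization of Chen, Wang, and Yu follows from one sign condition on elementary vectors. Conformal decomposition links that condition to equilibria, and the positivity lemma links it to series-parallel structure and to parallel demand elements. A single violating vector determines a paradox. The proof still considers all positively exposed tuples, so it does not address the question left open in \cite{cwy} of whether immunity can be recognized in polynomial time.

\section*{Use of generative AI}
This paper, including its proofs, was written by an AI system.

\end{document}
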